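\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title[Ends of light rays are corners]{Ends of light rays are corners:\\ a short proof of rough anti-peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J93; Secondary 49Q05, 53C50}

\begin{document}

\begin{abstract}
De Filippis and Mingione recently proved that a light segment of a local minimizer of the Born--Infeld energy cannot stop inside the domain if the charge is locally in $L(n-1,s)$, $s<\infty$, or locally integrable when $n=2$. We give a short and self-contained proof of this theorem. Seen from a fast moving frame, the end of a light segment is a convex corner, and cutting the corner with one fixed quadratic polynomial increases the area by a definite amount. In the original frame this says that a thin cylinder of radius $r$ around the end carries a charge of order at least $r^{n-2}$. The bound holds for every Radon measure, and the theorem follows from it at once.
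\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Rough anti-peeling, corners, and a lower bound on the charge}

Let $\Omega\subset\er^n$ be open, $n\ge2$. The equation
\[
-\mathcal Mu:=-\diver\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=\mu
\]
prescribes the mean curvature of a spacelike graph in Minkowski space. It also governs the electric potential of a charge $\mu$ in the Born--Infeld model. Solutions are sought by minimizing
\[
\mathcal E_\mu(w;U):=\int_U\left(1-\sqrt{1-|Dw|^2}\right)\dd x-\int_U w\dd\mu
\]
among \emph{weakly spacelike} functions, that is, locally Lipschitz functions with $|Dw|\le1$ almost everywhere. A minimizer may have slope exactly one along a segment, called a \emph{light segment}, and such segments are the main obstruction to regularity.

For bounded $\mu$, the anti-peeling theorem of Bartnik and Simon \cite[Theorem 3.2]{bs82} states that a light segment continues until it meets the boundary. Byeon, Ikoma, Malchiodi and Mari \cite{bimm24} showed that this fails for $\mu\in L^q$ when $n\geq3$ and $q<n-1$, and they conjectured that light segments do not occur in spacelike Dirichlet problems when $q>n-1$. De Filippis and Mingione \cite{dfm26} proved the conjecture and found the exact threshold in the Lorentz scale. Their argument has since been adapted to capillary problems by Maniscalco \cite{man26}.

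\subsection{The statements}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{dfm26}.

\begin{theorem}[Rough anti-peeling, De Filippis--Mingione]\label{main}
Let $\mu\in L_{\loc}(n-1,s)(\Omega)$ for some $0<s<\infty$ if $n\ge3$, and let $\mu\in L^1_{\loc}(\Omega)$ if $n=2$. Let $u$ be a local minimizer of $\mathcal E_\mu$ in $\Omega$, let $\overline{z_0z_1}\subset\Omega$, and write $z_\theta:=z_0+\theta(z_1-z_0)$. If the identity
\[
u(z_\theta)=u(z_0)+\theta|z_1-z_0|
\]
holds for $0\le\theta\le1$, then it holds for every $\theta\in\er$ such that $\overline{z_0z_\theta}\subset\Omega$.
\end{theorem}

Minimality is understood as in \cite{dfm26}. We allow the charge to be a measure, since this costs nothing.

\begin{definition}[Local minimizers]\label{def}
Let $\mu$ be a signed Radon measure on $\Omega$. A weakly spacelike $u\colon\Omega\to\er$ is a \emph{local minimizer} of $\mathcal E_\mu$ if $\mathcal E_\mu(u;U)\le\mathcal E_\mu(w;U)$ whenever $U\Subset\Omega$ is open and $w\in W^{1,\infty}(U)$ is weakly spacelike with $\supp(w-u)\Subset U$.
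\end{definition}

We obtain Theorem \ref{main} from an estimate that makes no integrability assumption on $\mu$. Write $x=(x',x_n)\in\er^{n-1}\times\er$ and
\[
C_{r,\ell}:=\{x\in\er^n:\ |x'|\le r,\ |x_n|\le2\ell\}.
\]

\begin{theorem}[The charge at the end of a light segment]\label{charge}
Let $\mu$ be a signed Radon measure on $\Omega$ and let $u$ be a local minimizer of $\mathcal E_\mu$. Assume that $\overline B_L\subset\Omega$ and that a light segment ends at the origin, in the sense that
\begin{equation}\label{end}
u(\sigma e_n)=u(0)+\sigma,\qquad u(-\sigma e_n)>u(0)-\sigma\qquad\text{for }0<\sigma\le L.
\end{equation}
Then for every $0<\ell\le L/(12n)$ there is $r_0>0$ such that
\begin{equation}\label{bound}
|\mu|(C_{r,\ell})\ge c_n\,\ell\,r^{n-2}\qquad\text{for }0<r\le r_0,
\end{equation}
where $c_n>0$ depends only on $n$.
\end{theorem}

\subsection{The idea, and its relation to earlier work}
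The proof in \cite[Section 6]{dfm26} uses a family of radial barriers of constant mean curvature. These come from \cite{bs82}, are singular at their centre, and degenerate to a light cone. That proof estimates from both sides the gaps between the barriers, the light cones and the minimizer, and removes the singularity by approximation. It then truncates the charge and concludes with H\"older and interpolation inequalities in Lorentz spaces.

We avoid all of this by changing frame. However slowly $u$ leaves the light line in \eqref{end}, a sufficiently strong boost, followed by a dilation, makes its graph look like the corner $|y_n|$ along the axis. At a corner there is no degenerate ellipticity to deal with: a single quadratic polynomial with small gradient gives a competitor with larger area. Back in the original frame, the area gained is of order $r^n$, while the graph has moved by at most $4r^2/\ell$, and only above $C_{r,\ell}$. Minimality gives \eqref{bound}. Lorentz spaces enter only at the end, through their definition.

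Two ingredients are borrowed. Taking the maximum with a subsolution and integrating the convexity inequality by parts is the usual variational comparison argument, and it is also how the barriers are used in \cite[Section 6, Step 5]{dfm26}. A boost combined with a dilation along a null line is the scaling of the Penrose limit \cite{pen76,bfp02}, although we never pass to a limit. What is new here is the use of this scaling to reduce anti-peeling to cutting a corner. No result from the papers cited above is used in the proofs.

\subsection{Plan of the paper}
Section \ref{s.boost} records how graphs and their area transform under boosts. Section \ref{s.corner} shows how to cut a corner. Sections \ref{s.charge} and \ref{s.main} prove Theorems \ref{charge} and \ref{main}, respectively.

\section{Preliminaries, boosted graphs}\label{s.boost}

We denote by $B_R$ the open ball of radius $R$ centred at the origin. The Lorentzian area of the graph of a $1$-Lipschitz function $f$ above a Borel set $E$ is
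\[
A(f;E):=\int_E\sqrt{1-|Df|^2}\dd x .
\]
For $r,\ell>0$, define the linear map $T=T_{r,\ell}\colon(x,t)\mapsto(y,\tau)$ of $\er^n\times\er$ by
\begin{equation}\label{T}
y'=\frac{x'}{r},\qquad \tau+y_n=\frac{t+x_n}{\ell},\qquad \tau-y_n=\frac{\ell\,(t-x_n)}{r^2}.
\end{equation}
This is a boost in the direction $e_n$ followed by a dilation. We have
\begin{equation}\label{form}
|y|^2-\tau^2=r^{-2}\left(|x|^2-t^2\right),\qquad T_{r,\ell}^{-1}=T_{1/r,1/\ell}.
\end{equation}
The next lemma is the familiar Lorentz invariance of area. We include the proof for Lipschitz graphs.

\begin{lemma}[Invariance]\label{boost}
Let $f\colon\er^n\to\er$ be $1$-Lipschitz. There are a $1$-Lipschitz function $g\colon\er^n\to\er$ and a bi-Lipschitz bijection $\Phi$ of $\er^n$ such that $T(x,f(x))=(\Phi(x),g(\Phi(x)))$. Moreover, $A(g;\Phi(E))=r^{-n}A(f;E)$ for every Borel set $E$.
\end{lemma}

\begin{proof}
By \eqref{T},
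\[
\Phi(x)=\left(\frac{x'}r,\ \frac{x_n+f(x)}{2\ell}+\frac{\ell\,(x_n-f(x))}{2r^2}\right).
\]
The functions $x_n\pm f$ are nondecreasing in $x_n$ and add up to $2x_n$. Thus the last component of the Lipschitz map $\Phi$ increases in $x_n$ at rate at least $\min\{1/\ell,\ell/r^2\}$. Hence $\Phi$ is a bijection, and this defines $g$. Applying \eqref{form} to the difference of two points of the graph shows that $g$ is $1$-Lipschitz. The same formula, written for $T^{-1}$ and $g$, shows that $\Phi^{-1}$ is Lipschitz.

By the chain rule and \eqref{form}, almost everywhere and for all $\xi\in\er^n$,
\[
|D\Phi\,\xi|^2-\langle Dg(\Phi),D\Phi\,\xi\rangle^2=r^{-2}\left(|\xi|^2-\langle Df,\xi\rangle^2\right).
\]
Taking determinants of these quadratic forms gives $(1-|Dg(\Phi)|^2)(\det D\Phi)^2=r^{-2n}(1-|Df|^2)$. A change of variables concludes the proof.
\end{proof}

\section{Cutting a corner}\label{s.corner}

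From now on $\delta:=1/(12n)$. The following lemma involves neither the charge nor minimality.

\begin{lemma}[Gain of area at a corner]\label{corner}
Let $v\colon\er^n\to\er$ be $1$-Lipschitz, with
\begin{equation}\label{wedge}
v(0)=0,\qquad v(y)\ge|y_n|-\delta\quad\text{for }|y|\le1.
\end{equation}
Then there is a $1$-Lipschitz function $\tilde v$ such that $\tilde v=v$ outside $B_1$, $|\tilde v|\le1$ on $\overline B_1$, and
\[
A(\tilde v;B_1)-A(v;B_1)\ge c_0,
\]
where $c_0>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Consider the saddle
\[
p(y):=\delta\left(1+3n\,y_n^2-3|y'|^2\right).
\]
On $\overline B_1$ we have $|Dp|\le1/2$, $\Delta p=6\delta$ and $D^2p\ge-6\delta\,\mathrm{Id}$. Therefore
\[
\mathcal Mp=\frac1{\sqrt{1-|Dp|^2}}\left(\Delta p+\frac{\langle D^2p\,Dp,Dp\rangle}{1-|Dp|^2}\right)\ge6\delta-2\delta=4\delta .
\]
On $\partial B_1$ we have $p=3(n+1)\delta y_n^2-2\delta\le|y_n|-2\delta<v$. Hence $\varphi:=(p-v)_+$ has compact support in $B_1$, and we extend it by zero. The function $\tilde v:=v+\varphi$ is $1$-Lipschitz and equals $\max\{v,p\}$ on $\overline B_1$, where $|\tilde v|\le1$.

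The function $\xi\mapsto\sqrt{1-|\xi|^2}$ is concave, so it lies below its tangent plane at $Dp$. Using this on $\{\varphi>0\}$ and integrating by parts, we get
\[
A(\tilde v;B_1)-A(v;B_1)\ge-\int_{B_1}\frac{\langle Dp,D\varphi\rangle}{\sqrt{1-|Dp|^2}}\dd y=\int_{B_1}\varphi\,\mathcal Mp\dd y\ge4\delta\int_{B_1}\varphi\dd y .
\]
Finally, $\varphi$ is $2$-Lipschitz and $\varphi(0)=\delta$, so $\varphi\ge\delta/2$ on $B_{\delta/4}$. We may take $c_0:=2\delta^2|B_{\delta/4}|$.
\end{proof}

\section{The end of a light segment, and Theorem \ref{charge}}\label{s.charge}

We may assume that $u(0)=0$. The restriction of $u$ to $\overline B_L$ is $1$-Lipschitz. We extend it to a $1$-Lipschitz function on $\er^n$, still called $u$, and use minimality only in $B_L$. Fix $0<\ell\le\delta L$ and set
\[
h:=\delta\ell/4,\qquad \gamma:=u(-he_n)+h .
\]
By \eqref{end}, $\gamma>0$. Choose $r_0\in(0,\ell]$ with $\ell\gamma/r_0^2\ge2+2/\delta$, and let $0<r\le r_0$. By Lemma \ref{boost}, $T=T_{r,\ell}$ maps the graph of $u$ onto the graph of a $1$-Lipschitz function $v$, and $v(0)=0$.

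\subsection*{Step 1: The boosted graph has a corner}
Let $|y|\le1$, and put $\alpha:=v(y)-y_n$ and $\beta:=v(y)+y_n$, so that $|\alpha|,|\beta|\le2$. To prove \eqref{wedge} we must show that $\alpha,\beta\ge-\delta$.

The map $T$ sends $(\sigma e_n,u(\sigma e_n))$ to a point of the graph of $v$ above the $y_n$-axis. Its coordinates $\tau-y_n$ and $\tau+y_n$ are
\[
\alpha_\sigma=\frac{\ell\,(u(\sigma e_n)-\sigma)}{r^2},\qquad \beta_\sigma=\frac{u(\sigma e_n)+\sigma}{\ell}.
\]
The Lipschitz inequality between this point and $(y,v(y))$ reads
\begin{equation}\label{null}
(\alpha_\sigma-\alpha)(\beta_\sigma-\beta)\le|y'|^2\le1 .
\end{equation}
We use it once on each side of the origin.
\begin{itemize}
\item For $\sigma=L$ we have $\alpha_\sigma=0$ and $\beta_\sigma-\beta\ge2L/\ell-2\ge1/\delta$. So \eqref{null} gives $\alpha\ge-\delta$.
\item For $\sigma=-h$ we have $\alpha_\sigma-\alpha\ge\ell\gamma/r^2-2\ge2/\delta$ and $\beta_\sigma=(\gamma-2h)/\ell\ge-\delta/2$. So \eqref{null} gives $\beta\ge\beta_\sigma-\delta/2\ge-\delta$.
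\end{itemize}

\subsection*{Step 2: Back to the original frame}
Let $\tilde v$ be given by Lemma \ref{corner}. By Lemma \ref{boost}, $T^{-1}$ maps its graph onto the graph of a $1$-Lipschitz function $\tilde u$. The graphs of $u$ and $\tilde u$ coincide outside the compact set
\[
K:=T^{-1}\left(\overline B_1\times[-1,1]\right).
\]
Hence $(x,u(x))\in K$ if and only if $(x,\tilde u(x))\in K$. These $x$ form a compact set $E$, outside which $\tilde u=u$. Since $|v|,|\tilde v|\le1$ on $\overline B_1$, the map $T$ sends the graphs of $u$ and $\tilde u$ above $E$ exactly onto the graphs of $v$ and $\tilde v$ above $\overline B_1$. Lemmas \ref{boost} and \ref{corner} yield
\[
A(\tilde u;E)-A(u;E)\ge c_0r^n .
\]
By \eqref{T}, every $(x,t)\in K$ satisfies $|x'|\le r$, $|t+x_n|\le2\ell$ and $|t-x_n|\le2r^2/\ell$. As $r\le\ell\le\delta L$, it follows that
\[
E\subset C_{r,\ell}\subset B_L,\qquad |\tilde u-u|\le4r^2/\ell .
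\]
Thus $\tilde u$ is admissible in Definition \ref{def} with $U=B_L$, and minimality gives
\[
c_0r^n\le A(\tilde u;E)-A(u;E)\le\int_E(u-\tilde u)\dd\mu\le\frac{4r^2}{\ell}\,|\mu|(C_{r,\ell}).
\]
This is \eqref{bound} with $c_n=c_0/4$.\qed

\section{The $L(n-1,s)$ condition, and Theorem \ref{main}}\label{s.main}

We may assume that $z_0\ne z_1$. On the open interval of those $\theta$ with $\overline{z_0z_\theta}\subset\Omega$, the function
\[
\psi(\theta):=u(z_\theta)-u(z_0)-\theta|z_1-z_0|
\]
is continuous and nonincreasing, and it vanishes on $[0,1]$. Suppose that $\psi\not\equiv0$. Replacing $(u,\mu,z_0,z_1)$ by $(-u,-\mu,z_1,z_0)$ if necessary, we may assume that $\psi$ is positive somewhere. Let $\theta_*\le0$ be its smallest zero. After a rigid motion, $z_{\theta_*}=0$ and $z_1-z_0$ points in the direction $e_n$. Then $\overline B_L\subset\Omega$ and \eqref{end} hold for some $L>0$. Fix $\ell=\delta L$. Theorem \ref{charge} gives a contradiction once we show that
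\begin{equation}\label{small}
\int_{C_{r,\ell}}|\mu|\dd x=o(r^{n-2})\qquad\text{as }r\to0 .
\end{equation}

Note that $|C_{r,\ell}|$ is a constant multiple of $r^{n-1}$. If $n=2$, \eqref{small} is the absolute continuity of the integral. If $n\ge3$, let $\mu^*$ be the nonincreasing rearrangement of $|\mu|$ on $B_L$. By definition, $\mu\in L(n-1,s)(B_L)$ means that $\int_0^\infty(\sigma^{1/(n-1)}\mu^*(\sigma))^s\dd\sigma/\sigma<\infty$. Since $\mu^*$ is nonincreasing,
\[
\left(\varrho^{\frac1{n-1}}\mu^*(\varrho)\right)^s\le\frac s{n-1}\int_0^\varrho\left(\sigma^{\frac1{n-1}}\mu^*(\sigma)\right)^s\frac{\dd\sigma}\sigma\longrightarrow0\qquad\text{as }\varrho\to0 .
\]
Therefore
\[
\int_{C_{r,\ell}}|\mu|\dd x\le\int_0^{|C_{r,\ell}|}\mu^*(\varrho)\dd\varrho=o\left(|C_{r,\ell}|^{\frac{n-2}{n-1}}\right)=o(r^{n-2}),
\]
which is \eqref{small}.\qed

\begin{remark}[Other charges]
The proof uses only \eqref{small}. Anti-peeling therefore also holds for every Radon measure such that the $|\mu|$-mass of balls of radius $r$ is $o(r^{n-1})$, locally uniformly in the centre. Indeed, $C_{r,\ell}$ is covered by $O(\ell/r)$ balls of radius $2r$.
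\end{remark}

\begin{remark}[Sharpness]
For $n\ge3$, estimate \eqref{bound} is optimal up to the value of $c_n$. The minimizer constructed in \cite[Theorem 1.4]{dfm26} has a light segment with interior endpoints, parallel to $e_n$, and its charge satisfies $|\mu(x)|\le n/|x'|$ near the segment. Hence $|\mu|(C_{r,\ell})\le c(n)\,\ell\,r^{n-2}$ for small $r$ and $\ell$.
\end{remark}

\end{document}
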